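# An elementary proof of the gamma kernel limit for random partitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borodin and Olshanski proved that, near the diagonal of the Young diagram, the z-measures on partitions converge to the determinantal process with the gamma kernel. We give a short proof that starts from the weights of the measure and needs no formula for the correlation kernel before the limit. Up to a small error, each delta function on the lattice splits into two explicit vectors, one in the range of the correlation operator and one in its null space. The same error bound gives the tail kernel in the intermediate zone, and both limits for two related families of measures on signatures.

**Contents**

0. Introduction
1. The z-measures and polynomial subspaces
2. Approximation of the gamma kernel
3. The gamma kernel limit
4. The second form and the tail kernel
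5. Measures on signatures

References

## 0. Introduction

The z-measures are probability measures on partitions that come from harmonic analysis on the infinite symmetric group. In [BO2], Borodin and Olshanski found the behavior of a large random partition near the diagonal of its Young diagram. The purpose of this paper is to derive their theorem directly from the definition of the measures. This is done in §§1–3. The last two sections show that the same argument covers the other limit regimes and measures for which [BO2] finds the gamma and tail kernels.

**The z-measures.** Call a pair $(z,z')$ *admissible* if $z'=\bar z\notin\mathbb R$, or if $z$ and $z'$ lie in the same real interval $(j,j+1)$ with $j\in\mathbb Z$. For such a pair and $0<\xi<1$, the z-measure [BO1] is the probability measure
$$
M_{z,z',\xi}(\lambda)=(1-\xi)^{zz'}\xi^{|\lambda|}(z)_\lambda(z')_\lambda\left(\frac{\dim\lambda}{|\lambda|!}\right)^2 .
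$$
Here $(z)_\lambda=\prod_i(z-i+1)_{\lambda_i}$, $(a)_k=a(a+1)\cdots(a+k-1)$, and $\dim\lambda$ counts standard tableaux.

Let $\mathbb Z'=\mathbb Z+\frac12$. The map $\lambda\mapsto\underline X(\lambda)=\{\lambda_i-i+\frac12\}_{i\ge1}$ carries $M_{z,z',\xi}$ to a measure $\underline P_{z,z',\xi}$ on the compact space $\{0,1\}^{\mathbb Z'}$. The correlation function $\rho_k(x_1,\dots,x_k)$ of such a measure is the probability that the distinct points $x_1,\dots,x_k$ are all occupied. The measure *has kernel* $K$ if $\rho_k=\det[K(x_i,x_j)]$ for all $k$.

**The gamma kernel.** Write $\Gamma_t(x)=\Gamma(x+t+\frac12)$. The function $W=\Gamma_z\Gamma_{z'}$ is positive on $\mathbb Z'$. Set
$$
\mathcal P=\frac{\sqrt W}{\Gamma_{z'}},\qquad \mathcal Q=\frac{\sqrt W}{\Gamma_z},\qquad c=\frac{\sin\pi z\,\sin\pi z'}{\pi\sin\pi(z-z')} .
$$
The gamma kernel is
$$
\mathbf K(x,y)=c\,\frac{\mathcal P(x)\mathcal Q(y)-\mathcal Q(x)\mathcal P(y)}{x-y},\tag{0.1}
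$$
extended by continuity to $x=y$ and to $z=z'$. The main theorem of [BO2] (Theorem 2.3 there, Theorem 3.2 below) says that as $\xi\nearrow1$, the measures $\underline P_{z,z',\xi}$ converge weakly to a measure with kernel $\mathbf K$.

**Earlier proofs.** The proofs we know of all begin with an exact description of the kernel for $\xi<1$. This is a theorem in its own right, proved in [BO1], through Schur measures in [Ok], and by analytic continuation from the Meixner ensemble in [BO4]. The limit is then a second step.

- In [BO2] it is taken with a connection formula for the Gauss hypergeometric function.
- In [BO3, §10] and [Ol2] it is taken in integral representations.
- In [Ol1] the kernel is viewed as a spectral projection of a difference operator, and the limit follows from strong resolvent convergence. This requires essential selfadjointness and information on the limit spectrum. The formula (0.1) is then quoted from earlier work.

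**The method.** We never compute the kernel for $\xi<1$. It is the projection onto a subspace $L$ spanned by polynomials times elementary weights, and we can write down many vectors in $L$ and in $L^\perp$. By Euler's product, $1/\Gamma_t(x)$ is a limit of normalized polynomials $(x+t+\frac12)_N$. Substituting these polynomials, with a cutoff, into (0.1) gives a vector of $L$ close to $\mathbf K(\cdot,y)$. By symmetry, there is a vector of $L^\perp$ close to $\delta_y-\mathbf K(\cdot,y)$. Hence the projection of $\delta_y$ onto $L$ is close to $\mathbf K(\cdot,y)$.

The ingredients are the Frobenius formula for $\dim\lambda$, the Cauchy–Binet formula, Euler's reflection formula, Stirling's formula and Cauchy's estimates.

**The intermediate zone and signatures.** The error bound is uniform enough to give the tail kernel in a wider range than in [BO2]. It also applies to the measures on signatures, for which [BO2] needs transformations of ${}_3F_2$ and ${}_4F_3$ series.

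**Remarks.** Several ingredients are known. Proposition 1.1 repeats the calculation that links integer $z$ with the Meixner ensemble [BO1], [BO4]. Letting the number of rows grow in a finite ensemble follows Johansson's approach to Schur measures [J]. Proposition 1.2 is a form of particle–hole duality [B], and Proposition 2.1 is equivalent to [BO2, Theorem 4.4]. We prove all three.

Working with trial polynomials instead of asymptotics of orthogonal polynomials is in the spirit of Lubinsky [L]. The closest relative of §2 is the work of Bufetov and Olshanski [BuO]. They approximate the columns of $\mathbf K$ by explicit quotients of gamma functions in order to describe the range of $\mathbf K$, taking the limit theorem as known.

## 1. The z-measures and polynomial subspaces

Fix an admissible pair $(z,z')$. A superscript "$-$" marks objects attached to the admissible pair $(-z,-z')$. Let $\Pi_N$ be the space of complex polynomials of degree less than $N$, and put
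$$
\theta(x)=(-1)^{x+1/2},\qquad (Jf)(x)=\theta(x)f(-x),\qquad \sigma=\sqrt{\sin\pi z\,\sin\pi z'}>0 .
$$
The operator $J$ is unitary on $\ell^2(\mathbb Z')$, and $J^2=-1$. For $x\in\mathbb Z'$, the reflection formula gives
$$
\Gamma_t(x)\Gamma_{-t}(-x)=\frac{\pi\theta(x)}{\sin\pi t},\qquad W(x)W^-(-x)=\frac{\pi^2}{\sigma^2}.\tag{1.1}
$$

We use a standard consequence of the Cauchy–Binet formula (cf. [K, Lemma 2.8]). Let $f_1,\dots,f_N\in\ell^2(\mathbb Z')$ be real and linearly independent. Then the probability measure on $N$-point sets with weights proportional to $\det[f_i(x_j)]^2$ has as its kernel the matrix of the orthogonal projection onto the span of the $f_i$.

Define
$$
L_N=\frac{\xi^{x/2}\sqrt{W(x)}}{\Gamma_0(N+x)}\,\Pi_N\ \subset\ \ell^2(\mathbb Z').
$$
These functions vanish for $x<-N$ and decay exponentially at $+\infty$. Since $\Gamma_0(N+1+x)=(N+x+\frac12)\Gamma_0(N+x)$, we have $L_N\subset L_{N+1}$. Let $L_\xi$ be the closure of $\bigcup_N L_N$, and let $K_\xi$ be the orthogonal projection onto $L_\xi$.

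**Proposition 1.1.** *The measure $\underline P_{z,z',\xi}$ has kernel $K_\xi(x,y)$.*

*Proof.* Let $\lambda$ have at most $N$ rows, and put $x_i=\lambda_i-i+\frac12$ for $i\le N$. Then
$$
\frac{\dim\lambda}{|\lambda|!}=\frac{\prod_{i<j}(x_i-x_j)}{\prod_i\Gamma_0(N+x_i)},\qquad
\xi^{|\lambda|}(z)_\lambda(z')_\lambda=\mathrm{const}\cdot\prod_i\xi^{x_i}W(x_i).
$$
So, conditioned on having at most $N$ rows, the configuration $\underline X(\lambda)\cap(-N,\infty)$ has as its kernel the projection onto $L_N$. As $N\to\infty$, the probability of the condition tends to 1, and these projections converge strongly to $K_\xi$. ∎

**Proposition 1.2.** *The subspaces $L_\xi$ and $JL_\xi^-$ are orthogonal.*

*Proof.* It suffices to treat $L_N$ and $JL_N^-$, which are spanned by real functions. By (1.1), the inner product of two such functions is proportional to
$$
\sum_{x\in\mathbb Z'}\frac{\theta(x)\,p(x)q(-x)}{\Gamma_0(N+x)\Gamma_0(N-x)},\qquad p,q\in\Pi_N.\tag{1.2}
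$$
With $l=N+x-\frac12$, the denominator is $l!\,(2N-1-l)!$. Thus (1.2) is a multiple of a finite difference of order $2N-1$ of a polynomial of degree at most $2N-2$, and it vanishes. ∎

## 2. Approximation of the gamma kernel

The gamma kernel has the matching symmetry.

**Proposition 2.1.** *For all $x,y\in\mathbb Z'$,*
$$
\mathbf K(x,y)+\theta(x)\theta(y)\,\mathbf K^-(-x,-y)=\delta_{xy}.
$$

*Proof.* By continuity we may assume $z\ne z'$. From (1.1),
$$
\mathcal P^-(-x)=\theta(x)\frac{\sin\pi z'}{\sigma}\,\mathcal Q(x),\qquad
\mathcal Q^-(-x)=\theta(x)\frac{\sin\pi z}{\sigma}\,\mathcal P(x).\tag{2.1}
$$
Together with $c^-=-c$, this settles the case $x\neq y$. On the diagonal,
$$
\mathbf K(x,x)=c\left(\psi(x+z+\tfrac12)-\psi(x+z'+\tfrac12)\right),\qquad \psi=\Gamma'/\Gamma.\tag{2.2}
$$
Since $\psi(u)-\psi(1-u)=-\pi\cot\pi u$, the left-hand side of the claim equals $c\pi(\cot\pi z'-\cot\pi z)=1$. ∎

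From now on $N$ is a large parameter. The constants $C$, $M$, $\eta$ do not depend on $N,\xi,x,y$, and $C$ may change from line to line.

By Stirling's formula, $\Gamma_\alpha(x)/\Gamma_\beta(x)\sim x^{\alpha-\beta}$ as $x\to\infty$ in the right half-plane. Using (1.1) for negative $x$, we get
$$
|\Gamma_\alpha(x)/\Gamma_\beta(x)|\le C|x|^{\operatorname{Re}(\alpha-\beta)},\qquad x\in\mathbb Z',\tag{2.3}
$$
locally uniformly in $\alpha\in\mathbb C\setminus\mathbb Z$ and $\beta\in\mathbb C$. In particular, with $\kappa=|\operatorname{Re}(z-z')|<1$,
$$
|\mathcal P(x)\mathcal Q(y)|+|\mathcal Q(x)\mathcal P(y)|\le C\left(|x/y|^{\kappa/2}+|y/x|^{\kappa/2}\right).\tag{2.4}
$$

**Definition 2.2.** A function $H$ on $\mathbb Z'$, depending on $N$, is *regular* if, after multiplication by a nonzero constant depending on $N$, it has two properties:

(a) From the points $|x|\le N/2$ it extends holomorphically to the disc $|x|\le N/2$, and $1/C\le|H|\le C$ in this disc.

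(b) At the remaining points of $\mathbb Z'$ one has $|H(x)|\le C|x|^M$.

Products of regular functions are regular. By Stirling's formula and (2.3), the quotient $\Gamma_\alpha(N\pm x)/\Gamma_\beta(N\pm x)$ is regular for $\alpha\notin\mathbb Z$, locally uniformly in $\alpha$ and $\beta$.

**Definition 2.3.** A closed subspace $L\subset\ell^2(\mathbb Z')$, depending on $N$, *approximates* $\mathbf K$ if for each $\gamma\in(0,1)$ there are $C,\eta>0$ with the following property. For large $N$ and each $y\in\mathbb Z'$ with $|y|\le N^\gamma$, there is $u_y\in L$ such that $r_y=u_y-\mathbf K(\cdot,y)$ satisfies
$$
\|r_y\|\le CN^{-\eta}|y|^{-1/2},\qquad |r_y(x)|\le CN^{-\eta}|xy|^{-1/2}\quad\text{for }|x|\le N^\gamma.\tag{2.5}
$$

The next proposition contains the main estimate.

**Proposition 2.4.** *If $V(x)\Gamma_z(N+x)$ is regular and $L\supset\sqrt W\,V\,\Pi_N$, then $L$ approximates $\mathbf K$.*

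*Proof.* Assume first that $z\ne z'$, and let $t\in\{z,z'\}$. Both functions $H_t(x)=V(x)\Gamma_t(N+x)$ are regular. Normalize them as in Definition 2.2, with a common exponent $M>0$.

*Step 1. The trial vector.* Fix $\gamma'\in(\gamma,1)$ and an integer $m\ge M/(1-\gamma')$. Put $n=\lfloor N^{\gamma'}\rfloor$, and define the cutoff
$$
S_t(x)=\prod_{j=1}^m\ \sum_{l=jn}^{(j+1)n-1}\frac1{x+t+l+\frac12}\,.
$$
Its poles are simple, and for large $N$ they are zeros of $(x+t+\frac12)_N$. Hence
$$
A_t(x)=(x+t+\tfrac12)_N\,S_t(x)
$$
belongs to $\Pi_N$. Put $G_t=H_tS_t$. Up to a constant factor, $G_t/\Gamma_t=VA_t$. Therefore $\mathcal Q\,G_z$ and $\mathcal P\,G_{z'}$ lie in $\sqrt W\,V\,\Pi_N$.

We will see in Step 2 that $G_t(y)\neq0$. Define
$$
u_y(x)=\frac{c}{x-y}\left(\mathcal P(x)\mathcal Q(y)\frac{G_{z'}(x)}{G_{z'}(y)}-\mathcal Q(x)\mathcal P(y)\frac{G_z(x)}{G_z(y)}\right),\tag{2.6}
$$
by continuity at $x=y$. The bracket is $\sqrt W\,V$ times a polynomial in $\Pi_N$, and this polynomial vanishes at $y$. So $u_y\in\sqrt W\,V\,\Pi_N\subset L$. Subtracting (0.1), we obtain
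$$
r_y(x)=c\,\big(\mathcal P(x)\mathcal Q(y)\Delta_{z'}(x)-\mathcal Q(x)\mathcal P(y)\Delta_z(x)\big),\qquad
\Delta_t(x)=\frac{G_t(x)-G_t(y)}{G_t(y)\,(x-y)}.\tag{2.7}
$$

*Step 2. Bounds for $G_t$.* In the disc $|x|\le n/2$, every denominator in $S_t$ has real part at least $n/4$ and modulus at most $(m+2)n$. So each of the $m$ sums has real part at least $1/C$ and modulus at most $C$. Thus $G_t$ is holomorphic in this disc, and $1/C\le|G_t|\le C$ there.

For $x\in\mathbb Z'$, the denominators differ from $t\notin\mathbb Z$ by distinct integers, so each sum is $O(\log n)$. If $|x|>N/2$, each sum is at most $2n/|x|\le C|x|^{\gamma'-1}$ in modulus, so $H_tS_t$ is bounded by the choice of $m$. Hence $|G_t|\le C(\log n)^m$ on all of $\mathbb Z'$.

For large $N$ we have $|y|\le n/8$. Apply Cauchy's estimate for $G_t'$ when $|x|\le n/4$, and use $|x-y|\ge|x|/2$ otherwise. This gives
$$
|\Delta_t(x)|\le \frac{C(\log n)^m}{n+|x|},\qquad x\in\mathbb Z'.\tag{2.8}
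$$

*Step 3. The error.* By (2.4), (2.7) and (2.8),
$$
|r_y(x)|\le C(\log n)^m\,\frac{|x/y|^{\kappa/2}+|y/x|^{\kappa/2}}{n+|x|}.
$$
Since $\kappa<1$, we have $\sum_x|x|^{\pm\kappa}(n+|x|)^{-2}\le Cn^{-1\pm\kappa}$. Consequently,
$$
\|r_y\|\le \frac{C(\log n)^m}{|y|^{1/2}}\left(\frac{|y|}{n}\right)^{(1-\kappa)/2},\qquad
|r_y(x)|\le\frac{C(\log n)^m}{|xy|^{1/2}}\cdot\frac{\max(|x|,|y|)}{n}.
$$
This is (2.5) with $\eta=(\gamma'-\gamma)(1-\kappa)/3$.

*Step 4. The case $z=z'$.* Fix $0<\rho<\operatorname{dist}(z,\mathbb Z)$, so that $2\rho<1$. Keep $W$, but replace $(z,z')$ by $(z+\zeta,z-\zeta)$ in the definitions of $c,\mathcal P,\mathcal Q$. Then (0.1) is holomorphic in $|\zeta|\le\rho$ and equals $\mathbf K$ at $\zeta=0$. So $\mathbf K$ is its average over the circle $|\zeta|=\rho$. On this circle $c$ is bounded, and (2.3) gives (2.4) with $\kappa=2\rho$. Steps 1–3 apply uniformly in $\zeta$, and we average the resulting vectors $u_y$. ∎

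## 3. The gamma kernel limit

**Proposition 3.1.** *Suppose that $L$ approximates $\mathbf K$ and that $JL^\perp$ approximates $\mathbf K^-$. Let $K$ be the orthogonal projection onto $L$. For each $\gamma\in(0,1)$ there are $C,\eta>0$ such that, for large $N$,*
$$
|K(x,y)-\mathbf K(x,y)|\le CN^{-\eta}|xy|^{-1/2},\qquad |x|,|y|\le N^\gamma.\tag{3.1}
$$

*Proof.* Proposition 2.1 says that $\delta_y=\mathbf K(\cdot,y)+\theta(y)J\mathbf K^-(\cdot,-y)$. Therefore
$$
\delta_y=u_y+\theta(y)Ju^-_{-y}-e_y,\qquad e_y=r_y+\theta(y)Jr^-_{-y}.
$$
The first term lies in $L$ and the second in $L^\perp$. Applying $K$, we get
$$
K(\cdot,y)-\mathbf K(\cdot,y)=r_y-Ke_y.\tag{3.2}
$$
Now $|(Ke_y)(x)|\le\|e_y\|\,\|K\delta_x\|=\|e_y\|\,K(x,x)^{1/2}$. So (2.5) gives
$$
|K(x,y)-\mathbf K(x,y)|\le CN^{-\eta}|y|^{-1/2}\left(|x|^{-1/2}+K(x,x)^{1/2}\right).\tag{3.3}
$$
As $K(x,x)\le1$, this already proves pointwise convergence.

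Let $x>0$. Then $\mathbf K(x,x)=O(1/x)$ by (2.2), or by its limit with $\psi'$ when $z=z'$. Taking $y=x$ in (3.3) gives $K(x,x)\le C/x+C(K(x,x)/x)^{1/2}$. Hence $K(x,x)\le C/x$, and (3.1) follows.

For $x<0$, apply what was just proved to $JL^\perp$ and $(-z,-z')$. The projection onto $JL^\perp$ has matrix $\theta(x)\theta(y)(\delta_{xy}-K(-x,-y))$, so Proposition 2.1 gives (3.1) again. ∎

**Theorem 3.2.** *Let $(z,z')$ be admissible. As $\xi\nearrow1$, the measures $\underline P_{z,z',\xi}$ converge weakly to a probability measure $\underline P^{\rm gamma}_{z,z'}$ on $\{0,1\}^{\mathbb Z'}$ with correlation functions*
$$
\rho_k(x_1,\dots,x_k)=\det_{1\le i,j\le k}[\mathbf K(x_i,x_j)].
$$
*Moreover, $K_\xi$ satisfies (3.1) with $N=\lfloor(1-\xi)^{-1}\rfloor$.*

*Comments.* 1. The convergence statement is [BO2, Theorem 2.3], for the same parameters, including $z=z'$.

2. By (3.2), the columns of $K_\xi$ converge in norm. So $\mathbf K$ is an orthogonal projection for every admissible pair. This was conjectured in [BO2, §5] and is also a consequence of [Ol1, §4].

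*Proof of Theorem 3.2.* Put $N=\lfloor(1-\xi)^{-1}\rfloor$ and $V(x)=\xi^{x/2}/\Gamma_0(N+x)$. The factor $\xi^{x/2}$ is bounded above and below in modulus in the disc $|x|\le N/2$. It is bounded for $x>-N$, while $V$ vanishes for $x<-N$. Thus $V(x)\Gamma_{\pm z}(N+x)$ is regular.

By Proposition 2.4, $L_\xi$ approximates $\mathbf K$ and $L_\xi^-$ approximates $\mathbf K^-$. By Proposition 1.2, $L^-_\xi\subset JL_\xi^\perp$. So Proposition 3.1 applies, and by Proposition 1.1 all correlation functions converge.

The probability of a cylinder set is a finite linear combination of values of correlation functions. Since $\{0,1\}^{\mathbb Z'}$ is compact, the measures converge weakly. ∎

## 4. The second form and the tail kernel

Exchange particles and holes on the negative half of $\mathbb Z'$. This takes $\underline X(\lambda)$ to the configuration $\{p_i+\frac12\}\cup\{-q_i-\frac12\}$, where $p_i,q_i$ are the Frobenius coordinates of $\lambda$. Denote the images of our measures by $P_{z,z',\xi}$ and $P^{\rm gamma}_{z,z'}$.

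By inclusion–exclusion [BOO, Proposition A.8], the exchange turns a measure with kernel $K$ into a measure with kernel
$$
K^\circ(x,y)=\varepsilon(x)\varepsilon(y)\cdot\begin{cases}K(x,y),&x>0,\\ \delta_{xy}-K(x,y),&x<0.\end{cases}
$$
The signs $\varepsilon$ do not affect the determinants. We take $\varepsilon(x)=1$ for $x>0$ and $\varepsilon(x)=\theta(x)$ for $x<0$.

**Theorem 4.1.** *As $\xi\nearrow1$, the measures $P_{z,z',\xi}$ converge weakly to $P^{\rm gamma}_{z,z'}$, which has kernel $\mathbf K^\circ$. For $x,y>0$,*
$$
\mathbf K^\circ(x,y)=\mathbf K(x,y),\qquad \mathbf K^\circ(-x,-y)=\mathbf K^-(x,y),
$$
$$
\mathbf K^\circ(x,-y)=-\mathbf K^\circ(-y,x)=\frac c\sigma\cdot\frac{\sin\pi z\;\mathcal P(x)\mathcal P^-(y)-\sin\pi z'\;\mathcal Q(x)\mathcal Q^-(y)}{x+y}.
$$

*Proof.* The exchange is a homeomorphism, so the convergence follows from Theorem 3.2. The formulas follow from (2.1) and Proposition 2.1. ∎

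This recovers [BO2, Theorem 3.5]. The *tail kernel* lives on two copies of $\mathbb R$, labelled $+$ and $-$. With $d=z-z'$ and $\tau=(s-s')/2$, it is given by
$$
\mathbf T_{++}(s,s')=\mathbf T_{--}(s,s')=c\,\frac{\sinh d\tau}{\sinh\tau},
$$
$$
\mathbf T_{+-}(s,s')=-\mathbf T_{-+}(s',s)=\frac c\sigma\cdot\frac{e^{d\tau}\sin\pi z-e^{-d\tau}\sin\pi z'}{2\cosh\tau},
$$
again extended by continuity.

**Theorem 4.2.** *Let $s_0\to+\infty$. Let $x_1,\dots,x_k\in\mathbb Z'$ be distinct points with fixed signs $\epsilon_i$, such that $\log|x_i|-s_0\to s_i$. Then the correlation functions of $P^{\rm gamma}_{z,z'}$ satisfy*
$$
|x_1\cdots x_k|\;\rho_k(x_1,\dots,x_k)\ \longrightarrow\ \det[\mathbf T_{\epsilon_i\epsilon_j}(s_i,s_j)].
$$
*The same holds for $P_{z,z',\xi}$ if $\xi\nearrow1$ and $e^{s_0}=O((1-\xi)^{-\gamma})$ for some $\gamma<1$.*

*Comment.* The factor $|x_1\cdots x_k|$ is the Jacobian of the change of variables. Read as statements about correlation functions, Propositions 6.1–6.4 of [BO2] are contained in this theorem. There the exponent is required to satisfy $\gamma<1-\kappa$.

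*Proof of Theorem 4.2.* By Stirling's formula, $\mathcal P(x)$ and $\mathcal Q^-(x)$ are asymptotic to $x^{d/2}$ as $x\to+\infty$, while $\mathcal Q(x)$ and $\mathcal P^-(x)$ are asymptotic to $x^{-d/2}$. Substituting into Theorem 4.1 gives
$$
|x_ix_j|^{1/2}\,\mathbf K^\circ(x_i,x_j)\to\mathbf T_{\epsilon_i\epsilon_j}(s_i,s_j).
$$
The asymptotics is locally uniform for complex $s_i,s_j,z,z'$. So, by the maximum principle, the convergence also holds at the removable singularities $s_i=s_j$ and $z=z'$.

For the last claim, apply (3.1) with an exponent between $\gamma$ and 1. It shows that $|x_ix_j|^{1/2}(K_\xi^\circ-\mathbf K^\circ)(x_i,x_j)\to0$. ∎

## 5. Measures on signatures

A signature $\lambda_1\ge\dots\ge\lambda_N$ of integers gives the $N$-point configuration $x_i=\lambda_i-i+\frac12$. We consider the two families of [BO2, §§7–8], with $(z,z')$ there replaced by $(-z,-z')$, and rewrite their weights using (1.1). In both cases $(z,z')$ is admissible, and the total weight is assumed finite so that the measure exists.

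The *zw-measure* depends on a second admissible pair $(w,w')$. Its weights are proportional to
$$
\prod_iW(x_i)V(x_i)^2\prod_{i<j}(x_i-x_j)^2,\qquad V(x)=\big(\Gamma_w\Gamma_{w'}\big)(N+x)^{-1/2}.
$$

The *z-measure on nonnegative signatures* depends on $a,b>-1$. Put $h=a+b$ and $\hat x=N+x+\frac h2$. Its weights are proportional to
$$
\prod_iW(x_i)V(x_i)^2\prod_{i<j}(\hat x_i^2-\hat x_j^2)^2,\qquad
V(x)^2=\frac{\hat x\,(\Gamma_h\Gamma_a)(N+x)}{(\Gamma_b\Gamma_0)(N+x)\,(\Gamma_{h-z}\Gamma_{h-z'})(2N+x)}.
$$
Here $V(x)>0$ for $x>-N$, and $V(x)=0$ for $x<-N$. If $h=-1$, the product $\hat x\,\Gamma_h(N+x)$ is defined by continuity in $h$.

**Theorem 5.1.** *Both measures have kernels satisfying (3.1). Consequently, as $N\to\infty$ they converge weakly to $\underline P^{\rm gamma}_{z,z'}$. After the exchange of §4, they also satisfy Theorem 4.2 in the range $e^{s_0}=O(N^\gamma)$, $\gamma<1$.*

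*Comment.* This contains Theorems 7.2 and 8.3 of [BO2]. For correlation functions, it also gives the statement posed there as Problem 7.6.

*Proof of Theorem 5.1.* It suffices to check the hypotheses of Proposition 3.1.

*The zw-measure.* The kernel is the projection onto $L=\sqrt W\,V\,\Pi_N$, and $V(x)\Gamma_z(N+x)$ is regular. Put
$$
V^-(x)=\frac1{V(-x)\,\Gamma_0(N+x)\,\Gamma_0(N-x)}.
$$
The vanishing of (1.2) shows that $\sqrt{W^-}\,V^-\Pi_N\subset JL^\perp$. The function
$$
V^-(x)\Gamma_{-z}(N+x)=\frac{\Gamma_{-z}(N+x)}{\Gamma_0(N+x)}\cdot\frac{(\Gamma_w\Gamma_{w'})(N-x)^{1/2}}{\Gamma_0(N-x)}
$$
is regular too. So Proposition 2.4 applies on both sides.

*Nonnegative signatures.* Now $L$ consists of the functions $\sqrt W\,V\,p(\hat x^2)$ with $p\in\Pi_N$. Functions defined only for $x>-N$, or only for $|x|<N$, will be extended by zero. By Stirling's formula, $V(x)\Gamma_0(2N+x)$ and its reciprocal are regular.

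Let $x^*=-x-2N-h$ be the reflection that changes the sign of $\hat x$. Then $A_t(x)A_t(x^*)$ is a polynomial in $\hat x^2$ of degree less than $N$. Repeat the proof of Proposition 2.4 with
$$
H_t(x)=V(x)\,\Gamma_t(N+x)\,\frac{A_t(x^*)}{\hat x+\hat y}.
$$
Since $(x-y)(\hat x+\hat y)=\hat x^2-\hat y^2$, the vector (2.6) lies in $L$.

Steps 2–4 need only that $H_t$ be regular, uniformly in $y$, with an exponent $M$ independent of $m$. We have
$$
A_t(x^*)=\pm\frac{\Gamma_{h-t}(2N+x)}{\Gamma_{h-t}(N+x)}\,S_t(x^*).
$$
The gamma factors in $H_t$ thus pair off into regular quotients. For $x>-N$, and in the disc $|x|\le N/2$, we have $\operatorname{Re}x^*\le-N+2$, so $S_t(x^*)=(n/x^*)^m(1+o(1))$. Hence $S_t(x^*)$ and $1/(\hat x+\hat y)$ are regular with exponent 0. So $L$ approximates $\mathbf K$.

For the complement, let $I=\mathbb Z'\cap(-N,N)$. For $x\in I$ put
$$
D(x)=\prod_{x'\in I\setminus\{x\}}(\hat x^2-\hat x'^2)=\pm\theta(x)\,\frac{\Gamma_0(N+x)\,\Gamma_0(N-x)\,\Gamma_h(3N+x)}{2\hat x\,\Gamma_h(N+x)},
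$$
where the sign $\pm$ does not depend on $x$. By Lagrange interpolation, $\sum_{x\in I}p(\hat x^2)/D(x)=0$ whenever $\deg p\le2N-2$. Therefore $JL^\perp$ contains the functions $\sqrt{W^-}\,V^-q(\check x^2)$ with $q\in\Pi_N$, where
$$
\check x=N-x+\tfrac h2,\qquad V^-(x)=\frac1{V(-x)\,|D(-x)|}\quad(x\in I).
$$

Repeat the preceding argument for $(-z,-z')$, with $V^-$, $\check x$ and $x^\dagger=2N+h-x$ in place of $V$, $\hat x$ and $x^*$. On $I$, up to regular factors with exponents independent of $m$,
$$
V^-(x)=\frac{\Gamma_0(2N-x)}{\Gamma_0(N+x)\,\Gamma_0(3N-x)},\qquad A_t(x^\dagger)=\frac{\Gamma_0(3N-x)}{\Gamma_0(2N-x)}.
$$
So $V^-(x)\Gamma_t(N+x)A_t(x^\dagger)/(\check x+\check y)$ is regular, and $JL^\perp$ approximates $\mathbf K^-$. ∎
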